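\documentclass[runningheads,10pt]{llncs}
\usepackage{amsmath,amssymb}

\newtheorem{fact}{Fact}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\DT}{\mathcal{T}}

\title{Sharp bounds for spanning directed trees\\ with many leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Sharp bounds for spanning directed trees with many leaves}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An out-branching of a digraph is a spanning tree whose arcs all point
away from its root. Bonsma and Dorn, improving a theorem of Alon, Fomin,
Gutin, Krivelevich and Saurabh, found an out-branching with $\sqrt n/4$
leaves in every strongly connected $n$-vertex digraph of minimum
in-degree at least 3. We prove the following for strongly connected
digraphs of order $n$.

\smallskip
\begin{itemize}
\item Minimum in-degree 3 guarantees an out-branching with at least
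$2\sqrt n-18$ leaves. In oriented graphs, minimum in-degree 2 guarantees
at least $\sqrt{8n/3}-42$ leaves. Both bounds are optimal up to an
additive constant.
\item The number of leaves guaranteed by minimum in-degree $\delta$ is
$(1+o(1))\min_{t\in\mathbb N}\,(n/t+(t-1)\delta)$ as $\delta\to\infty$,
uniformly in $n>\delta$.
\item If no out-branching has $k$ or more leaves, then the underlying
graph has pathwidth less than $12k$. This improves the known bound
$O(k\log k)$ and is optimal up to a constant factor.
\end{itemize}
\end{abstract}

\section{Introduction}\label{introsec}

This paper is concerned with the number of leaves that degree conditions
force in a spanning tree of a digraph. An {\em out-tree} in a digraph $D$
is a subdigraph which is a tree with all arcs directed away from one
vertex, the {\em root}. Its {\em leaves} are its vertices of out-degree
zero, and it is an {\em out-branching} if it covers all vertices of $D$.
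Let $f_\delta(n)$ be the largest $k$ such that every strongly connected
digraph of order $n$ and minimum in-degree at least $\delta$ has an
out-branching with at least $k$ leaves. Define $f^{\rm or}_\delta(n)$ in
the same way for {\em oriented graphs}, that is, digraphs without
2-cycles.

For connected undirected graphs the corresponding function is linear in
$n$. Minimum degree 3 gives $n/4+2$ leaves, as shown by Kleitman and West
\cite{KW}, and tight bounds are also known for minimum degrees 4 and 5
\cite{GW,KW}. For large minimum degree $\delta$ the answer is
$(1-(1+o(1))\frac{\ln\delta}{\delta})n$, see \cite{Alon,CWY}.

The directed problem was introduced by Alon, Fomin, Gutin, Krivelevich
and Saurabh. In \cite{AFGKS} they bounded $f_3(n)$ and $f_2^{\rm or}(n)$
from below by $(n/4)^{1/3}-1$ and from above by $O(\sqrt n)$. Bonsma and
Dorn \cite{BD} settled the exponent by raising the lower bound to
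$\sqrt n/4$ in both cases, and we know of no later improvement. Daligault
and Thomass\'e \cite{DT} obtained linear bounds under the stronger
assumption that no vertex separates another one from the root.

We determine both functions up to an additive constant
(Theorems~\ref{lowerth} and~\ref{exampleth}):
\[
f_3(n)=2\sqrt n+O(1),\qquad f_2^{\rm or}(n)=\sqrt{8n/3}+O(1).
\]
We also find how the answer depends on the in-degree. As
$\delta\to\infty$,
\[
f_\delta(n)=(1+o(1))\min_{t\in\mathbb N}\Big(\frac nt+(t-1)\delta\Big)
\]
throughout the range $n>\delta$ (Theorem~\ref{rangeth}). When $\delta$ is
fixed and $n\to\infty$, our bounds identify the second-order term as
well: all limit points of $f_\delta(n)^2/(4n)$ have the form
$\delta-(1+o(1))\ln\delta$, where $o(1)$ tends to zero as $\delta$ grows.

These formulas come from a trade-off. Consider the minimal vertex sets
that can be entered from only one vertex, and suppose that there are $t$
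of them. An out-tree gains $\delta-1$ leaves whenever it reaches such a
set. On the other hand, we cover all but one of the vertices by $t$
disjoint out-trees, one rooted in each set, with linearly many leaves in
total. We take the best of these trees and extend it through the other
$t-1$ sets.

The second main result of \cite{AFGKS} is that a strongly connected
digraph either has an out-branching with at least $k$ leaves or has an
underlying graph of pathwidth $O(k\log k)$. Bonsma and Dorn \cite{BD}
proved a linear bound for treewidth. We prove a linear bound for
pathwidth (Theorem~\ref{pwth}), which matches the order of the known
bounds for undirected graphs and for acyclic digraphs. Our contribution
here is structural: the algorithms of \cite{DGKY,KLR} already decide in
time $2^{O(k)}n^{O(1)}$ whether $k$ leaves can be attained.

Section~\ref{prelim} fixes notation and states the results that we quote.
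Section~\ref{domsec} studies the dominator tree of a digraph whose
out-branchings have few leaves. The bounds on the number of leaves and
the matching constructions are in Section~\ref{cbsec}, and the pathwidth
bound is in Section~\ref{pwsec}. Section~\ref{dopsec} lists the questions
that remain.

\section{Preliminaries}\label{prelim}

Digraphs are finite and have no loops or parallel arcs. Their paths and
cycles are directed. We write $V(D)$, $A(D)$ and ${\rm UG}(D)$ for the
vertex set, the arc set and the underlying graph of $D$. For
$X\subseteq V(D)$, the subdigraph induced by $X$ is $D[X]$, and $N^-(X)$
and $N^+(X)$ are the sets of vertices outside $X$ with an arc to $X$ and
from $X$, respectively. We put $\mathbb N=\{1,2,\dots\}$.

As in \cite{AFGKS}, $\ell(D)$ and $\ell_s(D)$ stand for the largest
number of leaves in an out-tree and in an out-branching of $D$. Attaching
a new vertex to an out-tree never decreases the number of leaves. Hence
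an out-tree whose root reaches all vertices extends to an out-branching
with at least as many leaves. In particular, $\ell(D)=\ell_s(D)$ if $D$
is strongly connected.

In a rooted tree every vertex counts as its own ancestor and descendant.
The {\em depth} of a vertex is its distance from the root, and a {\em
branch vertex} is one with at least two children. Counting arcs gives the
following.

\begin{fact}\label{treefact}
If a rooted tree has $\lambda$ leaves and $\beta$ branch vertices, then
$\beta\le\lambda-1$, and the branch vertices have $\lambda+\beta-1$
children in total.
\end{fact}

A {\em preorder} of a rooted tree lists the vertices as they are first
visited by a depth-first traversal. Its {\em mirror} is the preorder
obtained by reversing the order of the children of every vertex. A vertex
$u$ precedes $v$ in both of these orders if and only if $u$ is a proper
ancestor of $v$.

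Let $r$ be a vertex that reaches all vertices of $D$. A vertex $u$ {\em
dominates} $v$ if every path from $r$ to $v$ contains $u$. This is the
ancestor relation of a tree $\DT$ on $V(D)$ with root $r$, the {\em
dominator tree}. The parent of $v\ne r$ in $\DT$ is denoted by $\id(v)$.
We use the following theorem of Georgiadis and Tarjan on low-high orders.

\begin{proposition}[\cite{GT}]\label{lowhigh}
The dominator tree has a preorder $<$ with the following property. For
every $v\ne r$, either $\id(v)v\in A(D)$, or $v$ has in-neighbors $u$ and
$w$ such that $u<v<w$ and $v$ does not dominate $w$.
\end{proposition}

The next bound is standard. One picks each element with probability
$(\ln d)/d$ and adds one element from each set that was missed.

\begin{proposition}[\cite{Alon}]\label{transversal}
For any family of at most $N$ subsets of an $N$-set, each of size at
least $d$, some set of at most $N(1+\ln d)/d$ elements meets all of them.
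\end{proposition}

We work with the pathwidth $pw(G)$ of a graph $G$ through its description
as the vertex separation number.

\begin{proposition}[\cite{Kin}]\label{vs}
We have $pw(G)\le w$ if and only if $V(G)$ can be ordered so that every
initial segment contains at most $w$ vertices with a neighbor outside the
segment.
\end{proposition}

\section{Dominators and Pockets}\label{domsec}

A {\em search order} of a set $W\subseteq V(D)$ is a linear order of $W$
in which every vertex except the first has an earlier in-neighbor. A
vertex is {\em rich} if it has at least two earlier in-neighbors. Our
first lemma is due to Daligault and Thomass\'e \cite[Corollary~2]{DT}. We
include a proof because our formulation differs slightly.

\begin{lemma}\label{rich}
A search order of $W$ has at most $3(\ell_s(D[W])-1)$ rich vertices.
\end{lemma}
\begin{proof}
A multigraph with $a$ vertices and $b$ edges has a vertex cover of size
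at most $(a+b)/3$: take and delete vertices of degree at least 2 while
possible, and then take one end of each remaining edge.

Let $m=|W|$, let $q$ be the number of rich vertices, and let $W'$ be $W$
without its last vertex. Choose $S\subseteq W'$ with $|S|=m-1-q$ which
contains the earlier in-neighbor of every vertex that has exactly one.
For each rich vertex select a pair of earlier in-neighbors. The pairs
disjoint from $S$ form a multigraph with at most $q$ edges on the $q$
vertices of $W'\setminus S$. Adding a smallest vertex cover of it to $S$,
we get a set of size at most $m-1-q/3$ that contains an earlier
in-neighbor of every vertex except the first. With these in-neighbors as
parents we obtain an out-branching of $D[W]$ with at least $q/3+1$
leaves. \qed
\end{proof}

For an out-branching $T$ of $D$, call a vertex $v$ {\em $T$-regular} if
each of its in-neighbors in $D$ is its parent or its descendant in $T$.

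\begin{lemma}\label{regular}
Fewer than $6\ell_s(D)$ vertices are not $T$-regular.
\end{lemma}
\begin{proof}
A preorder of $T$ and its mirror are search orders, and a vertex that is
not $T$-regular is rich in one of them. Apply Lemma~\ref{rich}. \qed
\end{proof}

For the rest of this section, $D$ has minimum in-degree at least 2, $r$
is a vertex that reaches all vertices, and $\DT$ is the dominator tree. A
{\em pocket} is a nonempty set $X\subseteq V(D)\setminus\{r\}$ with
$|N^-(X)|=1$. The vertex in $N^-(X)$ is the {\em entry} of $X$. Let
$\Delta(v)$ be the set of proper descendants of $v$ in $\DT$. If
$\Delta(v)$ is nonempty, then it is a pocket with entry $v$.

Call a vertex $v\ne r$ {\em single} if it is the only child of $\id(v)$
in $\DT$, and {\em special} otherwise. For a single vertex $v$ we have
$\Delta(\id(v))=\{v\}\cup\Delta(v)$, which implies the following.

\begin{fact}\label{singlefact}
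If $v$ is single, then $\id(v)$ is an in-neighbor of $v$, and all other
in-neighbors of $v$ lie in $\Delta(v)$. In particular, $v$ is not a leaf
of $\DT$.
\end{fact}

Let $\nu$ be the number of special vertices and $\beta$ the number of
branch vertices of $\DT$. The next lemma adapts the arguments of
\cite[Theorems~1 and~2]{DT}, which treat the case where $\DT$ is a star.

\begin{lemma}\label{special}
Let $\ell=\ell_s(D)$. Then $\beta\le\ell$. If the minimum in-degree is at
least 3, then $\nu\le7\ell$. If $D$ is an oriented graph, then
$\nu\le14\ell$.
\end{lemma}
\begin{proof}
Let $<_1$ be the preorder from Proposition~\ref{lowhigh} and let $<_2$ be
its mirror. Both are search orders. Form an out-branching $T_1$ by giving
each $v\ne r$ a parent that is earlier in $<_1$, choosing $\id(v)$
whenever it is an in-neighbor of $v$.

Let $v$ be a branch vertex of $\DT$. Its out-neighbors in $\Delta(v)$ are
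children of $v$ in $\DT$, because for a child $c$ the set $\Delta(c)$ is
entered only from $c$. There are at least two of them, since a unique one
would dominate all of $\Delta(v)$. So $v$ is a branch vertex of $T_1$,
and $\beta\le\ell$ by Fact~\ref{treefact}.

Let $L$ be the set of leaves of $\DT$. By Facts~\ref{treefact}
and~\ref{singlefact}, $\nu=|L|+\beta-1$, and exactly $\beta-1$ special
vertices lie outside $L$. Each in-neighbor of a vertex $v\in L$ precedes
$v$ in $<_1$ or in $<_2$. If the minimum in-degree is at least 3, then
$v$ is therefore rich in one of the two orders. Thus $|L|\le6\ell$ and
$\nu\le7\ell$.

Now let $D$ be oriented, and let $L'$ be the set of $T_1$-regular
vertices in $L$. Each $v\in L'$ has an in-neighbor $u_v$ that is its
descendant in $T_1$. We have $v<_1u_v$, and so $u_v<_2v$ because
$v\in L$. Form an out-branching $T_2$ by giving each vertex other than
$r$ a parent that is earlier in $<_2$, choosing $u_v$ for every
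$v\in L'$.

For $v\in L'$, let $w$ be the successor of $v$ on the path of $T_1$ from
$v$ to $u_v$. The map $v\mapsto w$ is injective, and $w\ne u_v$ since $D$
has no 2-cycle. The in-neighbor $v$ of $w$ is neither $\id(w)$ nor in
$\Delta(w)$, so $w$ is special. Moreover, $w<_2v$, so $v$ is not the
parent of $w$ in $T_2$. If $w$ is $T_2$-regular, it follows that $v$, and
with it $u_v$, is a descendant of $w$ in $T_2$. Then $w$ precedes $u_v$
in both orders, so $w$ dominates $u_v$ and $w\notin L$. By
Lemma~\ref{regular} we get $|L'|\le6\ell+\beta$ and
$|L\setminus L'|\le6\ell$. Hence $\nu\le12\ell+2\beta\le14\ell$. \qed
\end{proof}

A pocket is {\em minimal} if it contains no other pocket.

\begin{lemma}\label{pockets}
\begin{itemize}
\item[(a)] A minimal pocket is contained in every pocket that it meets.
In particular, the minimal pockets are pairwise disjoint.
\item[(b)] Every vertex of a pocket $X$ can be reached in $D[X]$ from a
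minimal pocket. Every minimal pocket induces a strongly connected
digraph.
\item[(c)] All vertices of a minimal pocket are special.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For intersecting pockets $X$ and $Y$, submodularity gives
\[
|N^-(X\cap Y)|+|N^-(X\cup Y)|\le|N^-(X)|+|N^-(Y)|=2.
\]
Both terms on the left are positive, since $r\notin X\cup Y$. So
$X\cap Y$ is a pocket.

(b) For $v\in X$, the vertices that reach $v$ in $D[X]$ form a pocket.
This pocket contains a minimal one, and it equals $X$ if $X$ is minimal.

(c) Let $v$ lie in a minimal pocket $X$. By (a), $\Delta(v)$ is disjoint
from $X$. The entry of $X$ dominates $v$, so it is not in $\Delta(v)$
either. Thus $v$ has no in-neighbor in $\Delta(v)$, and it is special by
Fact~\ref{singlefact}. \qed
\end{proof}

\begin{lemma}\label{gain}
Let $X$ be a minimal pocket with entry $x$, and let $D$ have minimum
in-degree at least $\delta\ge2$. Then $G=D[X\cup\{x\}]$ has an
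out-branching rooted at $x$ with at least $\delta$ leaves. If $D$ is
oriented, it has one with at least 3 leaves.
\end{lemma}
\begin{proof}
We work in $G$. There $x$ reaches every vertex, so it is enough to find
an out-tree rooted at $x$. The vertices of $X$ keep all their
in-neighbors in $G$.

If $N^+(\{x\})=X$, the star at $x$ has $|X|\ge\delta$ leaves. Otherwise
choose a maximal set $S\ni x$ such that $x$ reaches all vertices in
$G[S]$ and $U=V(G)\setminus(S\cup N^+(S))$ is nonempty. Let
$b\in N^+(S)$. By maximality, $b$ has an arc to every vertex of $U$. So
some out-tree rooted at $x$ has all vertices of
$(N^+(S)\cup U)\setminus\{b\}$ as leaves. A vertex of $U$ has all its
in-neighbors in $N^+(S)\cup U$, so this set has at least $\delta+1$
elements. This proves the first assertion.

Let $D$ be oriented, and suppose that every out-tree of $G$ rooted at $x$
has at most two leaves. The dominator tree of $G$ with root $x$ is a
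star, as otherwise $X$ would contain a smaller pocket. By
Proposition~\ref{lowhigh}, $X$ has an ordering $v_1,\dots,v_m$ in which
every vertex is an out-neighbor of $x$ or has in-neighbors on both sides.
The out-neighbors of $x$ must then be exactly $v_1$ and $v_m$. Every
vertex of $D[X]$ has positive in-degree, so $D[X]$ has a cycle and
$m\ge3$.

Give $v_1$ and $v_m$ the parent $x$, and give each other $v_i$ an earlier
parent. In this out-branching $v_{m-1}$ and $v_m$ are leaves. There are
no further leaves, so $v_1v_2\dots v_{m-1}$ is a path. By symmetry,
$v_mv_{m-1}\dots v_2$ is a path. If $m\ge4$, then $v_2$ and $v_3$ form a
2-cycle. If $m=3$, then $v_1v_2$ and $v_3v_2$ are arcs, and the oriented
graph $D[X]$ has no cycle. Both cases are contradictory. \qed
\end{proof}

\section{Combinatorial Bounds}\label{cbsec}

We keep the assumptions and notation of Section~\ref{domsec}, and put
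$n=|V(D)|$. A set $M\subseteq V(D)\setminus\{r\}$ {\em serves} a single
vertex $v$ if there is a path from $\Delta(v)$ to $v$ whose vertices
other than $v$ all lie in $M$. Call $M$ {\em sufficient} if it serves
every single vertex. We write $\Lambda(M)=n-1-|M|$. The first lemma
reduces our problem to finding a small sufficient set.

\begin{lemma}\label{reduction}
Let $D$ be strongly connected. Let $g=\delta-1$ if $D$ has minimum
in-degree at least $\delta\ge3$, or let $g=2$ if $D$ is oriented. There
is a set $M_0\subseteq V(D)\setminus\{r\}$ with $|M_0|\le\nu-1$ such that
every sufficient set $M\supseteq M_0$ satisfies
\[
(\ell_s(D)+g)^2\ge4g\,\Lambda(M).
\]
\end{lemma}
\begin{proof}
Let $X_1,\dots,X_t$ be the minimal pockets and let $R$ be their union. We
have $t\ge1$, since $V(D)\setminus\{r\}$ is a pocket. By
Lemma~\ref{pockets}(b), each $D[X_i]$ has an out-branching $F_i$. By the
same lemma, for each special vertex $v\notin R$ the digraph
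$D[\Delta(\id(v))]$ contains a path from $R$ to $v$. Take a shortest one,
let $h(v)$ be its length, and let $p(v)$ be the predecessor of $v$ on it.
Let $M_0$ consist of the vertices $p(v)$ and the non-leaves of
$F_1,\dots,F_t$. By Lemma~\ref{pockets}(c), $|M_0|\le\nu-t$.

Let $M\supseteq M_0$ be sufficient. Grow the disjoint trees
$F_1,\dots,F_t$ as follows: while there is an arc from a covered vertex
$u\in M$ to an uncovered vertex $v\ne r$, add it to the tree containing
$u$. We claim that in the end all vertices except $r$ are covered.

Suppose not, and consider the uncovered vertices of greatest depth in
$\DT$. None of them is single, since a path serving it would start at a
covered vertex. So they are special and lie outside $R$. Choose one, $v$,
with $h(v)$ smallest. The vertex $p(v)\in\Delta(\id(v))$ is either deeper
than $v$, or it is another child of $\id(v)$ which lies in $R$ or has a
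smaller value of $h$. In each case $p(v)$ is covered. As $p(v)\in M$, the
process could continue, a contradiction.

All non-leaves of the final trees lie in $M$. So one of these trees, $F$,
has at least $\Lambda(M)/t$ leaves. It is disjoint from $t-1$ minimal
pockets. As long as some minimal pocket is disjoint from $F$, use strong
connectivity to attach new vertices to $F$ one at a time, stopping as
soon as $F$ contains the entry of such a pocket. No such pocket has been
entered up to this point. Now attach the out-tree given by
Lemma~\ref{gain} at the entry. This increases the number of leaves by at
least $g$ and uses up only one of the remaining pockets. Consequently
\[
\ell_s(D)\ge\frac{\Lambda(M)}t+g(t-1)\ge2\sqrt{g\,\Lambda(M)}-g,
\]
which proves the lemma. \qed
\end{proof}

For the smallest degrees we find a sufficient set greedily.

\begin{lemma}\label{greedy}
Let $\kappa=1$ if $D$ has minimum in-degree at least 3, or let $\kappa=2$
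if $D$ is oriented. Every set $M_0\subseteq V(D)\setminus\{r\}$ is
contained in a sufficient set $M$ with
\[
|M|\le\kappa\,\big(|M_0|+\beta+\Lambda(M)\big).
\]
\end{lemma}
\begin{proof}
A {\em chain} is a maximal path of $\DT$, directed away from $r$, that
consists of single vertices. The chains partition the single vertices. By
Fact~\ref{singlefact}, each chain is a path of $D$ and ends at a branch
vertex of $\DT$. So there are at most $\beta$ chains.

Start with $M=M_0$ and process the chains by increasing depth of their
first vertices. Let $v_1\dots v_m$ be the unprocessed part of the current
chain, and note that $\Delta(v_i)=\{v_{i+1},\dots,v_j\}\cup\Delta(v_j)$
for $i\le j$. One {\em step} processes a {\em segment} $v_1\dots v_j$
with the help of a sequence $u_0=v_1,u_1,\dots,u_s$, chosen as follows.
\begin{itemize}
\item Case $\kappa=1$. Let $j$ be the first index with $v_j\notin M$, or
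$j=m$ if there is none. While $u_i\in\{v_1,\dots,v_j\}$, let $u_{i+1}$ be
an in-neighbor of $u_i$ in $\Delta(u_i)\setminus\{v_j\}$. It exists
because $u_i$ has at least two in-neighbors in $\Delta(u_i)$. The
sequence ends at a vertex $u_s\in\Delta(v_j)$.
\item Case $\kappa=2$. While $u_i\in\{v_1,\dots,v_m\}$, let $u_{i+1}$ be
an in-neighbor of $u_i$ in $\Delta(u_i)$. Let $j$ be the first index with
$v_j\notin M\cup\{u_1,u_2,\dots\}$, or $j=m$ if there is none. Cut the
sequence at its first term $u_s$ in $\Delta(v_j)$.
\end{itemize}
In both cases add $u_1,\dots,u_s$ to $M$. Now $v_1,\dots,v_{j-1}\in M$,
and the walk $u_s\dots u_1v_1\dots v_j$ shows that $M$ serves the whole
segment. Thus the final set $M$ is sufficient.

If $j<m$, then $v_j\notin M$ after the step. Later steps add only proper
descendants of vertices processed later, and no vertex processed later is
an ancestor of $v_j$. So $v_j$ never enters $M$. It follows that there
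are at most $\Lambda(M)+\beta$ steps, where $M$ is the final set. Call a
vertex {\em primary} if it lies in $M_0$ or is the last term $u_s$ in
some step. There are at most $|M_0|+\beta+\Lambda(M)$ primary vertices.

If $\kappa=1$, then $u_1,\dots,u_{s-1}$ lie in $\{v_1,\dots,v_{j-1}\}$
and were in $M$ before the step. So all vertices of $M$ are primary.

Let $\kappa=2$. A non-primary vertex enters $M$ as a term $u_i=v_h$ with
$0<i<s$ and $2\le h\le j$. The vertex $v_{h-1}$ is not a term of the
sequence, since it would have to be $u_{i-1}$ and would form a 2-cycle
with $v_h$. As $h-1<j$, it belonged to $M$ before the step. Non-primary
vertices added in earlier steps lie in earlier segments, so $v_{h-1}$ is
primary. The map $v_h\mapsto v_{h-1}$ is injective, and hence at least
half of the vertices of $M$ are primary. \qed
\end{proof}

\begin{theorem}\label{lowerth}
Let $D$ be a strongly connected digraph of order $n$ and minimum
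in-degree at least $\delta$.
\begin{enumerate}
\item[(a)] If $\delta=2$ and $D$ is oriented, then
$\ell_s(D)\ge\sqrt{8n/3}-42$.
\item[(b)] If $\delta=3$, then $\ell_s(D)\ge2\sqrt n-18$.
\item[(c)] If $\delta\ge3$, then
$\ell_s(D)\ge2\sqrt{(\delta-2-\ln(\delta-1))\,n}-15\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $r$ arbitrarily, put $\ell=\ell_s(D)$, and take $M_0$ from
Lemma~\ref{reduction}. For (a) and (b), let $M$ be given by
Lemma~\ref{greedy}. Since $|M|=n-1-\Lambda(M)$ and $|M_0|\le\nu-1$, we
have
\[
(\kappa+1)\Lambda(M)\ge n-\kappa(\nu+\beta).
\]
Moreover, $(\ell+2)^2\ge8\Lambda(M)$ by Lemma~\ref{reduction}.

(a) Lemma~\ref{special} gives $3\Lambda(M)\ge n-30\ell$. So
$8n/3\le(\ell+2)^2+80\ell\le(\ell+42)^2$.

(b) Lemma~\ref{special} gives $2\Lambda(M)\ge n-8\ell$. So
$4n\le(\ell+2)^2+32\ell\le(\ell+18)^2$.

(c) Put $d=\delta-1$ and $\gamma=d-1-\ln d$. Every single vertex $v$ has
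at least $d$ in-neighbors in $\Delta(v)$. By
Proposition~\ref{transversal}, some set of at most $n(1+\ln d)/d$
vertices other than $r$ contains such an in-neighbor for each single $v$.
Its union $M$ with $M_0$ is sufficient, and
$d\,\Lambda(M)\ge\gamma n-d\nu\ge\gamma n-7d\ell$. By
Lemma~\ref{reduction},
$4\gamma n\le(\ell+d)^2+28d\ell\le(\ell+15d)^2$. \qed
\end{proof}

\begin{remark}
Bonsma and Dorn \cite{BD} also proved $\ell_s(D)=\Omega(\sqrt n)$ for the
larger class of digraphs of minimum in-degree at least 3 in which every
arc lies in some out-branching. For this class we get
$\ell_s(D)\ge2\sqrt n-32$. Indeed, let $K$ be the set of vertices that
reach all vertices, and let $r\in K$. For $v\notin K$, every path from
$K$ to $\Delta(v)$ contains $v$, so an arc from $\Delta(v)$ to $v$ would
lie in no out-branching. Thus all vertices outside $K$ are special. The
digraph $D[K]$ is strongly connected, has minimum in-degree at least 3,
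and satisfies $\ell_s(D[K])\le\ell=\ell_s(D)$. Hence
$4(n-7\ell)\le4|K|\le(\ell+18)^2$, which gives $4n\le(\ell+32)^2$.
\end{remark}

We now show that parts (a) and (b) of Theorem~\ref{lowerth} are tight up
to an additive constant, and that the logarithm in part (c) is needed.
The pieces used for (b) are essentially those of the example in
\cite{AFGKS}. There they hang from a common vertex, whereas we arrange
them in a ring, which saves one leaf per piece.

\begin{theorem}\label{exampleth}
As $n\to\infty$,
\begin{enumerate}
\item[(a)] $f_2^{\rm or}(n)\le\sqrt{8n/3}+O(1)$;
\item[(b)] $f_3(n)\le2\sqrt n+O(1)$;
\item[(c)] $f_\delta(n)\le
2\sqrt{(\delta-(1-\varepsilon)\ln\delta)\,n}+O_\delta(1)$ for every
$\varepsilon\in(0,1)$ and every fixed $\delta\ge\delta_0(\varepsilon)$.
\end{enumerate}
\end{theorem}
\begin{proof}
A {\em $\delta$-piece} consists of a path $v_1\dots v_m$ with $m\ge1$,
called its {\em stem}, a complete digraph on
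$v_{m+1},\dots,v_{m+\delta}$, all arcs from $v_m$ to this complete
digraph, and, for each $i\le m$, arcs to $v_i$ from $\delta-1$ vertices
of larger index. Unless stated otherwise, these are
$v_{i+1},\dots,v_{i+\delta-1}$. A {\em ring} is obtained from $t\ge2$
disjoint pieces, of orders $\lfloor n/t\rfloor$ or $\lceil n/t\rceil$
with sum $n$, by adding an arc from the last vertex of each piece to the
first vertex of the next, cyclically. A ring of $\delta$-pieces has a
Hamilton cycle and minimum in-degree $\delta$.

Let $T$ be an out-branching of a ring, and number the pieces cyclically
so that the root lies in piece 1. Every other piece is entered at its
first vertex, so its stem contains no leaf. In pieces $2,\dots,t-1$ the
last vertex is not a leaf either. Hence
\begin{equation}\label{ring}
\text{$T$ has at most $(\delta-1)(t-1)+1$ leaves outside piece 1.}
\end{equation}
For piece 1 we use the following observation: if $Y$ is nonempty and all
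vertices of $N^-(Y)$ are leaves, then $Y$ contains the root.

(b) Use 3-pieces, and consider the pairs $\{v_{2i-1},v_{2i}\}$ in the
stem of piece 1. If the $i$th and $j$th pairs consist of leaves, where
$i<j$, then the observation applies to $Y=\{v_{2i},\dots,v_{2j-2}\}$.
Three such pairs would give two disjoint sets containing the root. So
piece 1 has at most $n/(2t)+O(1)$ leaves. By (\ref{ring}), $T$ has at
most $n/(2t)+2t+O(1)$ leaves. Take $t=\lceil\sqrt n/2\rceil$.

(a) We use different pieces. For large $k$, start with the path
\[
z_1z_2\dots z_k\;x_1y_1x_2y_2\dots x_ky_k\;c\,a\,b\;y_{k+1},
\]
whose part up to $y_k$ is the stem. Add the arcs $x_iz_i$, $y_{i+1}x_i$
and $y_{i+1}y_i$ for $1\le i\le k$, and the arcs $y_ka$, $y_kb$, $bc$ and
$ay_{k+1}$. By deleting $z_1$, or $z_1$ and $z_2$, if necessary, we get
pieces of every large order. A ring of them is a Hamiltonian oriented
graph with all in-degrees equal to 2.

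As before, the stem and the last vertex of each of the pieces
$2,\dots,t-1$ contain no leaf. One of $a,b$ is the parent of $y_{k+1}$,
so each of these pieces has at most two leaves. Piece $t$ has at most
three. In piece 1, the pairs $N^-(\{z_i\})=\{z_{i-1},x_i\}$ with
$4\le i\le k$ are disjoint, and at most one of them consists of leaves.
If $y_i$ and $y_j$ are leaves with $j\ge i+2$, then the observation
applies to $\{x_{i+1},y_{i+1},\dots,x_{j-1},y_{j-1}\}$. So at most four
of the vertices $y_i$ are leaves. Thus piece 1 has at most $k+O(1)$
leaves, and $T$ has at most $n/(3t)+2t+O(1)$. Take
$t=\lceil\sqrt{n/6}\,\rceil$.

(c) We use a random set system, in the spirit of \cite{Alon}. Put
$d=\delta-1$, $N=d^2$ and $s=\lceil(1-\varepsilon)d\ln d\rceil$. Choose
$d$-subsets $E_1,\dots,E_N$ of $\{1,\dots,N\}$ independently and
uniformly. The number of them that miss a fixed $s$-set is binomial with
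mean
\[
\mu=N\prod_{i=0}^{d-1}\Big(1-\frac s{N-i}\Big)=d^{1+\varepsilon+o(1)}.
\]
By Chernoff's bound, it is below $\mu/2$ with probability at most
$e^{-\mu/8}$. There are only $e^{O(d\ln^2d)}$ sets of size $s$. So for
large $d$ we can fix $E_1,\dots,E_N$ such that every set of size at most
$s$ misses $E_h$ for at least $2s+2$ indices $h$.

Divide the stem of a $\delta$-piece into consecutive blocks
$B_1,\dots,B_q$ of $N$ vertices and a remainder, where
$q=\lfloor m/N\rfloor$. For $i<q$, let the $h$th vertex of $B_i$ receive
its $d$ additional arcs from the vertices of $B_{i+1}$ whose positions
lie in $E_h$. Form a ring of such pieces.

Suppose that a block $B_{i+1}$ of piece 1 has at most $s$ non-leaves.
Then at least $2s+2$ vertices of $B_i$ have no parent in $B_{i+1}$. Apart
from the root and the first vertex of $B_i$, each of them is a child of
its predecessor in $B_i$. So $B_i$ has at least $2s$ non-leaves. Pairing
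each such block $B_{i+1}$ with $B_i$, we see that the stem has at least
$s(q-1)$ non-leaves. By (\ref{ring}), $T$ has at most
$(1-s/N)n/t+dt+O_\delta(1)$ leaves. For the best $t$ this is
$2\sqrt{(d-s/d)n}+O_\delta(1)$, and
$d-s/d\le\delta-(1-\varepsilon)\ln\delta$. \qed
\end{proof}

Theorem~\ref{lowerth}(c) loses its strength when $\delta$ is proportional
to $n$. A direct argument covers that case, and together they give the
asymptotics in the whole range.

\begin{theorem}\label{rangeth}
Let $n>\delta\ge3$ and $\varphi=\min_{t\in\mathbb N}\,(n/t+(t-1)\delta)$.
Then
\[
\Big(1-O\Big(\frac{\ln\delta}{\sqrt\delta}\Big)\Big)\varphi
\;\le\;f_\delta(n)\;\le\;\varphi+1,
\]
where the implied constant is absolute.
\end{theorem}
\begin{proof}
For the upper bound, let $t$ be the smallest minimizer. If $t=1$ or
$n\le2\delta+1$, then $\varphi>n-1$ and there is nothing to prove.
Otherwise, comparing $t$ with $t-1$ gives $n>\delta t(t-1)$. Together
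with $n\ge2\delta+2$, this yields $\lfloor n/t\rfloor\ge\delta+1$. So
there is a ring of order $n$ made of $t$ $\delta$-pieces. By
(\ref{ring}), its out-branchings have at most
$\lceil n/t\rceil+(\delta-1)(t-1)+1\le\varphi+1$ leaves.

We have $\sqrt{\delta n}\le\varphi\le2\sqrt{\delta n}$, so for
$n\ge\delta^2$ the lower bound follows from Theorem~\ref{lowerth}(c). For
$n<\delta^2$ it is enough to prove that every strongly connected digraph
$D$ of order $n$ and minimum in-degree at least $\delta$ satisfies
\begin{equation}\label{dense}
\ell_s(D)\ge\varphi-3n(1+\ln\delta)/\delta.
\end{equation}
By Proposition~\ref{transversal}, some set $S$ of at most
$n(1+\ln\delta)/\delta$ vertices contains an in-neighbor of every vertex.
Cover $V(D)$ by disjoint out-stars centered at the vertices of $S$. While
the root of one tree has an in-neighbor in another tree, merge the two
trees along that arc. We end with out-trees $F_1,\dots,F_t$, where
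$t\le|S|$, which have at most $2|S|-t$ non-leaves in total. Let $F_1$ be
the largest of them and put $Y_1=V(F_1)$. For $i\ge2$, let
$Y_i\subseteq V(F_i)$ be the set of in-neighbors of the root $r_i$ of
$F_i$. The set $Y=Y_1\cup\dots\cup Y_t$ has at least
$n/t+(t-1)\delta\ge\varphi$ vertices.

Starting with $F=F_1$, we absorb the other trees one at a time, keeping
$F$ disjoint from $Y_i\cup\{r_i\}$ for every unabsorbed $F_i$. Add to $F$
a shortest path from $V(F)$ to the union of these sets $Y_i$, ending at
$y\in Y_j$, say. This path meets the union only at $y$, so it contains no
root of an unabsorbed tree. Add the arc $yr_j$, and then add the missing
vertices of $F_j$ with their parents in $F_j$.

A vertex of $Y$ that is a non-leaf of the final tree is a non-leaf of
some $F_i$ or an end of one of the $t-1$ paths. There are at most
$2|S|-t+2(t-1)\le3|S|$ such vertices, which proves (\ref{dense}). \qed
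\end{proof}

\section{Pathwidth of Underlying Graphs}\label{pwsec}

No degree condition is assumed in this section. As in \cite{AFGKS,BD}, we
first delete $O(k)$ vertices so that every remaining arc outside a fixed
out-branching leads to an ancestor. The sets $H(z)$ below are those used
by Bonsma and Dorn \cite{BD} in their tree decomposition. The new
ingredient is the order in which we traverse the out-branching.

\begin{theorem}\label{pwth}
If a digraph $D$ has an out-branching, then
$pw({\rm UG}(D))\le12\,\ell(D)-9$.
\end{theorem}
\begin{proof}
Put $k=\ell(D)$ and let $T$ be an out-branching with the largest number
of leaves. In this proof, ancestors and the depth $\dep(\cdot)$ refer to
$T$, and $T_z$ is the set of descendants of $z$. Let $Z$ consist of the
leaves of $T$ and the children of its branch vertices. By
Fact~\ref{treefact}, $|Z|\le3k-2$. If $uv\in A(D)\setminus A(T)$ and
$u,v\notin Z$, then $v$ is an ancestor of $u$. Otherwise, making $u$ the
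parent of $v$ would give an out-branching with one more leaf.

Let $H(z)$ be the set of proper ancestors of $z$ that have an in-neighbor
in $T_z$. Directly from the definition,
\begin{equation}\label{mono}
\text{if $z\in T_y$ and $v\in H(z)$ is a proper ancestor of $y$, then
$v\in H(y)$.}
\end{equation}
If $|H(z)|\ge2$, let $\pi(z)$ be the second deepest vertex of $H(z)$ and
put $\rho(z)=\dep(\pi(z))$. Otherwise put $\rho(z)=-1$. In both cases, at
most one vertex of $H(z)$ has depth greater than $\rho(z)$.

The {\em ascent} from $z$ is the sequence $z_0=z$, $z_{i+1}=\pi(z_i)$,
which ends at the first vertex $z_s$ with $|H(z_s)|\le1$. Put
$B(z)=H(z_0)\cup\dots\cup H(z_s)$.

\medskip\noindent{\em Claim 1. For every vertex $z$ we have
$|B(z)|\le6k-5$.}

For $i<s$, let $q_i$ be the deepest vertex of $H(z_i)$. By (\ref{mono}),
$H(z_i)\subseteq H(z_{i+1})\cup\{q_i,z_{i+1}\}$, so $|B(z)|\le2s+1$.
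Order $T_{z_s}$ by listing the sets
$T_{z_0},T_{z_1}\setminus T_{z_0},\dots,T_{z_s}\setminus T_{z_{s-1}}$ one
after another, each by increasing depth. This is a search order, because
$z_{i+1}$ has an in-neighbor in $T_{z_i}$ and every vertex not in the
ascent comes after its parent. The vertex $q_i$ lies strictly between
$z_{i+1}$ and $z_i$ in $T$. It is preceded by its parent and by an
in-neighbor in $T_{z_i}$, so it is rich. Lemma~\ref{rich} gives
$s\le3(k-1)$, and the claim follows.

\medskip
We now place the vertices of $D$ in a sequence. An unplaced vertex is
{\em available} if it is the root of $T$ or its parent has been placed.
At each step we place an available vertex with the largest value of
$\rho$. No available vertex is an ancestor of another, so at most $k$
vertices are available at any time.

\medskip\noindent{\em Claim 2. If distinct vertices $z,z'$ are available
at the same time and $b$ is their deepest common ancestor, then
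$\min\{\rho(z),\rho(z')\}\le\dep(b)$.}

We use induction on time. The claim is clear if $z$ or $z'$ is a child of
$b$. Otherwise we may assume that the parent $y$ of $z$ was placed after
the parent of $z'$. When $y$ was placed, $z'$ was available, so
$\rho(z')\le\rho(y)$. The claim for $y$ and $z'$ now gives
$\rho(z')\le\dep(b)$.

\medskip\noindent{\em Claim 3. When $z$ is about to be placed, every
other available vertex $z'$ satisfies $|H(z')\setminus B(z)|\le2$.}

Let $b$ be the deepest common ancestor of $z$ and $z'$, and let $H'$ be
the set of ancestors of $b$ in $H(z')$. By Claim~2 and the choice of $z$,
we have $\rho(z')\le\dep(b)$. Thus $|H(z')\setminus H'|\le1$.

Let $y$ be the last vertex of the ascent from $z$ that is deeper than
$b$. At the moment when $y$ is chosen, $b$ has been placed and $z'$ has
not. So some vertex $y'\ne b$ on the path of $T$ from $b$ to $z'$ is
available at that moment, and $\rho(y')\le\rho(y)$. By (\ref{mono}),
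$H'\subseteq H(y')$. Hence at most one vertex of $H'$ has depth greater
than $\rho(y)$.

It remains to show that every $v\in H'$ with $\dep(v)\le\rho(y)$ lies in
$B(z)$. If such a vertex exists, then $\pi(y)$ is defined. By the choice
of $y$, it is an ancestor of $b$, and so of $z'$. Either
$v=\pi(y)\in H(y)$, or $v$ is a proper ancestor of $\pi(y)$ and
$v\in H(\pi(y))$ by (\ref{mono}). This proves the claim.

\medskip
Consider the moment just before a vertex $z$ is placed. Let $v\notin Z$
be a placed vertex adjacent in ${\rm UG}(D)$ to an unplaced vertex
$u\notin Z$. All ancestors of $v$ are placed. So either $v$ is the parent
of the available vertex $u$, or $uv$ is an arc and $v$ is an ancestor of
$u$. In the second case $v\in H(z')$, where $z'$ is the available
ancestor of $u$. By Claims 1 and~3, the number of such vertices $v$ is at
most
\[
k+|B(z)|+2(k-1)\le9k-7.
\]
Adding $|Z|\le3k-2$ and applying Proposition~\ref{vs} completes the
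proof. \qed
\end{proof}

\begin{corollary}\label{pwcor}
If $D$ is strongly connected and $\ell_s(D)<k$, then
$pw({\rm UG}(D))<12k$.
\end{corollary}

The complete digraph on $k$ vertices has $\ell_s(D)=pw({\rm UG}(D))=k-1$,
so only the constant can be improved.

\section{Discussion and Open Problems}\label{dopsec}

We have determined $f_3(n)$ and $f_2^{\rm or}(n)$ up to an additive
constant, but not exactly. We do not expect the constants 18 and 42 to be
optimal.

For a fixed $\delta\ge4$ our bounds do not give the exact coefficient of
$\sqrt n$ in $f_\delta(n)$. The formula
$f_\delta(n)\sim2\sqrt{(\delta-2)n}$ is true for $\delta=3$, and by
Theorem~\ref{exampleth}(c) it is false for all large $\delta$. Is it true
for $\delta=4$? By Lemma~\ref{reduction}, the lower bound would follow
from a sufficient set of size $n/3+O(\ell_s(D))$.

Finally, what is the smallest constant $c$ such that
$pw({\rm UG}(D))\le(c+o(1))\,\ell_s(D)$ for strongly connected digraphs
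$D$ as $\ell_s(D)\to\infty$? We know only that $1\le c\le12$.

\end{document}
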